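\documentclass[aps,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\def\cH{\mathcal{H}}
\def\cK{\mathcal{K}}
\def\cE{\mathcal{E}}
\def\cA{\mathcal{A}}
\def\ic{\mathrm{i}}

\begin{document}

\title{Exact rank and finite-size spectrum of reduced density matrices in Lipkin-Meshkov-Glick $D$-level atom models, and applications to quantum phase transitions and information diagrams}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the $M$-quDit reduced density matrices of the exact ground state of the $D$-level Lipkin-Meshkov-Glick model with $N$ atoms, for arbitrary $D$ and $M$. We prove that this state is a positive superposition of Schr\"odinger cats and has maximal Schmidt rank for every $N$ and every positive coupling. For fixed $M$, we give a product formula for all the eigenvalues that holds up to constant factors, uniformly in $N$ and across all critical points. Inside each phase we obtain their exact leading terms. It follows that the number of eigenvalues above a threshold $\delta$ is a discrete order parameter if and only if $N^{-1}\ll\delta\ll1$, and that it locates the transitions best for $\delta$ of order $N^{-2/3}$.
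\end{abstract}

\maketitle

\section{Introduction}

The rank of a reduced density matrix (RDM) of a pure state is a discrete measure of entanglement, and it restricts the position of the RDM in an information diagram \cite{HT}. Guerrero, Mayorgas and Calixto \cite{GMC}, continuing \cite{CMG}, proposed it as an order parameter for the quantum phase transitions (QPTs) of the three-level Lipkin-Meshkov-Glick (LMG) model. For a variational cat state they found one-qutrit ranks $1,2,3$ and two-qutrit ranks $1,2,4$ in the three phases. They saw similar jumps numerically for $N=50$ atoms, after discarding eigenvalues below a small threshold. The Schmidt decomposition of cat states was later found for any number $D$ of levels and any number $M$ of extracted atoms \cite{GSMC}. Cat and mean-field states have also been compared with numerical eigenstates \cite{MGC,PCR}.

Less is known analytically about the exact ground state. For $D=2$, correlation functions and block entropies have been obtained from $1/N$ expansions, and the critical exponent $2/3$ from scaling and quartic oscillator arguments \cite{DV,BDV,LPP}. Isotropic multilevel models, whose ground states are Fock states, were solved in \cite{CFGRT}. Rigorous mean-field theory identifies the limit of the RDMs \cite{LNR} and the Bogoliubov excitations \cite{NS}, and it gives asymptotic expansions around a unique nondegenerate minimizer \cite{BPS}. These results do not give the rank at finite $N$ in the present model, nor the size of all its small eigenvalues through a QPT.

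In this paper we solve both problems, for arbitrary $D$ and $M$ and for the lowest state of every parity sector.
\begin{itemize}
\item The exact rank is maximal at every positive coupling, so it never jumps (Theorem~\ref{thm:rank}).
\item Every eigenvalue is comparable to an explicit product with one factor per level, uniformly in $N$ and in the coupling, critical windows included (Theorem~\ref{thm:uniform}). Inside the phases we also find the leading constants (Theorem~\ref{thm:const}).
\item We determine exactly which thresholds make the proposal of \cite{GMC} valid, and where the jumps then occur (Corollary~\ref{cor}).
\end{itemize}
The first result uses an invariant cone, in the tradition of Lieb \cite{Lieb}. Wei and Zhao \cite{WZ} used the cone of real coherent states, for even $N$, to prove uniqueness of ground states of Bose-Hubbard models. Here we adapt it to pair scattering and to all parities, and use it to find the Schmidt rank.

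Section~\ref{sec:model} sets up the model. Section~\ref{sec:rank} treats the rank and Section~\ref{sec:spec} the spectrum. Section~\ref{sec:qpt} applies the results to QPTs and examines an extremality conjecture of \cite{GMC} on information diagrams. We conclude in Section~\ref{sec:concl}.

\section{The $D$-level LMG model and parity adapted coherent states}
\label{sec:model}

Consider $N\ge2$ atoms with $D\ge2$ levels, in the fully symmetric representation. Let $S_{ij}=a_i^\dag a_j$ and $n_i=S_{ii}$, and write $\psi(n)$ for the components of a state in the Fock basis. For fixed energies $\epsilon_1<\dots<\epsilon_D$ and coupling $\lambda>0$, the Hamiltonian is
\begin{equation}
H=\frac1N\sum_i\epsilon_in_i-\frac{\lambda}{N(N-1)}\sum_{i\ne j}S_{ij}^2 .
\end{equation}
The model of \cite{GMC} has energies $(-\epsilon,0,\epsilon)$. We use the rescaled operator
\[
\cK=\sum_ig_in_i-\sum_{i\neq j}S_{ij}^2,\qquad g_i=(N-1)\epsilon_i/\lambda,
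\]
which also makes sense for $\lambda=\infty$.

To describe the phases, define
\begin{equation}
t_i=t_1-\frac{\epsilon_i-\epsilon_1}{2\lambda},\qquad p_i=\max(t_i,0),\qquad \sum_ip_i=1,
\end{equation}
where the last condition fixes $t_1$. The $p_i$ are the mean-field populations, which minimize $\sum_i(\epsilon_ip_i+\lambda p_i^2)$. The number $t_{K+1}$ changes sign, with positive one-sided slopes, at
\begin{equation}
\lambda_K=\frac12\sum_{i\le K}(\epsilon_{K+1}-\epsilon_i),\qquad K=1,\dots,D-1 .
\end{equation}
Phase $K$ consists of the noncritical couplings for which exactly $K$ populations are positive. The model of \cite{GMC} has $\lambda_1=\epsilon/2$ and $\lambda_2=3\epsilon/2$.

The parities $(-1)^{n_i}$ are conserved. A sector is labelled by $c\in\{0,1\}^D$, with $N-|c|$ even and nonnegative, where $|c|=\sum_ic_i$. We call its projector $\Pi_c$. In each sector $\cK$ is irreducible with nonpositive off-diagonal entries. By the Perron-Frobenius theorem it has a unique normalized lowest state $\psi_c$, with strictly positive components.

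\begin{lemma}
For $0<\lambda<\infty$ the ground state is unique. It is $\psi_c$ with $c=(N\bmod2,0,\dots,0)$.
\end{lemma}

\begin{proof}
Fix $j\ge2$ and the parities of all levels other than $1$ and $j$. Put $a_\pm=(a_1\pm a_j)/\sqrt2$ and $P=a_1^2+a_j^2=a_+^2+a_-^2$. Then
\[
S_{1j}^2+S_{j1}^2=\tfrac12P^\dag P-2n_+n_-,\qquad n_1-n_j=a_+^\dag a_-+a_-^\dag a_+ ,
\]
and the other levels couple to these two only through $P$ and $P^\dag$. Since $g_1<g_j$, the matrix of $\cK$ in the new Fock basis is irreducible with nonpositive off-diagonal entries. Its lowest state is unique and positive, hence invariant under $(-1)^{n_j}$, which exchanges $a_+$ and $a_-$. Thus every ground state of definite parity has $c_j=0$ for all $j\ge2$.
\end{proof}

For $x\in\mathbb R^D$ let $|x\ra=x^{\otimes N}$ be the unnormalized coherent state. The associated cat state is
\begin{equation}
|x\ra_c=x^{-c}\,\Pi_c|x\ra=\sum_{n\equiv c\ (\mathrm{mod}\ 2)}\binom Nn^{1/2}x^{n-c}\,|n\ra .
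\end{equation}
It is a polynomial in $x$, even in each variable.

The $M$-quDit RDM $\rho_M$ of a real state $\psi$ is a real matrix on the symmetric $M$-quDit space, of dimension $\binom{M+D-1}{M}$. The map $v\mapsto f_v(x)=\la v|x^{\otimes M}\ra$ identifies real vectors of this space with real homogeneous polynomials of degree $M$. On coherent states, and therefore on all symmetric states, $f_v(a)$ acts as $\sqrt{N!/(N-M)!}\;\la v|\otimes1$. Hence
\begin{equation}
\la v|\rho_M|v\ra=\frac{(N-M)!}{N!}\,\|f_v(a)\psi\|^2 .\label{rdm}
\end{equation}

\section{Rank of the reduced density matrices at finite $N$}
\label{sec:rank}

A single cat state has Schmidt rank at most $2^{D-1}$ \cite{GSMC}. The exact eigenstates behave differently.

\begin{theorem}\label{thm:rank}
Let $0<\lambda\le\infty$. There is a finite positive measure $\mu$ on the unit sphere of $\mathbb R^D$ such that $\psi_c=\int|x\ra_c\,d\mu(x)$. Moreover,
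\[
\operatorname{rank}\rho_M(\psi_c)=\binom{M+D-1}{M}\qquad\text{whenever } 2M\le N-|c| .
\]
In particular, the ground state has maximal Schmidt rank for every bipartition of the atoms.
\end{theorem}

\begin{proof}
\emph{Invariant cone.} Let $\mathcal C$ be the cone of all vectors $\int|x\ra_c\,d\mu$ with $\mu\ge0$. It is closed, because the sum of the components of $|x\ra_c$ has a positive minimum on the sphere and so controls the mass of $\mu$.

For $i\neq j$ we have $e^{sS_{ij}}|x\ra=|x+sx_je_i\ra$. Suppose that all coordinates of $x$ are positive. Averaging over a Gaussian $s$ gives
\[
e^{tS_{ij}^2}\Pi_c|x\ra=\int_0^\infty\big[\mathcal G(y-x_i)+(-1)^{c_i}\mathcal G(y+x_i)\big]\,\Pi_c|x+(y-x_i)e_i\ra\,dy ,
\]
where $\mathcal G$ is the centred Gaussian density of variance $2tx_j^2$. The bracket is nonnegative and such $x$ generate a dense subcone, so $e^{tS_{ij}^2}$ preserves $\mathcal C$. So does $e^{-t\sum g_in_i}$, which rescales the coordinates. By the Trotter formula $e^{-t\cK}$ preserves $\mathcal C$. Since $\la\psi_c|x\ra_c>0$, normalizing $e^{-t\cK}|x\ra_c$ and letting $t\to\infty$ gives $\psi_c\in\mathcal C$.

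\emph{Strict positivity.} Let $\Phi\ge0$ be a homogeneous polynomial of degree $N-|c|$, even in each variable, with $\int\Phi\,d\mu=0$. We claim that $\Phi=0$. Write $\Phi(x)=\la\phi|x\ra_c$ with $\phi$ in the sector $c$, so that $\la\phi|\psi_c\ra=0$. If $N-|c|\le2$, then $\phi$ has nonnegative components and the claim follows from $\psi_c>0$.

Otherwise $\psi_c>0$ gives $\int x_1^2x_2^{N-|c|-2}d\mu>0$, so the support of $\mu$ contains a point $x^0$ with $x_1^0x_2^0\ne0$. The polynomial $\Phi_t(x)=\la\phi|e^{-t\cK}|x\ra_c$ is nonnegative by the first step. Its $\mu$-integral vanishes because $\psi_c$ is an eigenvector. Hence $\Phi_t(x^0)=0$ for all $t\ge0$. From $S_{ij}|x\ra=x_j\partial_i|x\ra$ we obtain
\[
\partial_t\Phi_t=\sum_i(|x|^2-x_i^2)\Big(\partial_i^2+\frac{2c_i}{x_i}\partial_i\Big)\Phi_t-\sum_ig_i(x_i\partial_i+c_i)\Phi_t .
\]
When $c_i=1$, regard $|x_i|$ as the radius in $\mathbb R^3$, so that $\partial_i^2+(2/x_i)\partial_i$ becomes the Laplacian. The equation then has smooth coefficients and is uniformly parabolic in a ball around a lift of $x^0$. By the strong maximum principle \cite{PW}, a nonnegative solution that vanishes at an interior point vanishes in the whole ball at all earlier times. Being a polynomial, $\Phi$ is zero.

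\emph{Rank.} The matrix $\rho_M$ is real and commutes with the parities. If it were singular, \eqref{rdm} would give a real $f\ne0$ of degree $M$, of definite parity in each variable, with $f(a)\psi_c=0$. Take $\Phi=f^2|x|^{N-|c|-2M}$. Then
\[
0=\la\mathrm{vac}|a^c\,\Phi(a)|\psi_c\ra=\sqrt{N!}\int\Phi\,d\mu ,
\]
which contradicts the second step. For the ground state, $2M\le N-|c|$ is equivalent to $2M\le N$.
\end{proof}

\section{Spectrum of the reduced density matrices}
\label{sec:spec}

Since the rank is constant, the QPTs must show up in the sizes of the eigenvalues. Put $\theta_i=|t_i|+N^{-2/3}$ and
\begin{equation}
(u_i,v_i)=\begin{cases}\big(\theta_i,\ \sqrt{\theta_i}/N\big),&t_i\ge0,\\[2pt]
\big(1/(N\sqrt{\theta_i}),\ 1/(N^2\theta_i)\big),&t_i<0.\end{cases}\label{uv}
\end{equation}
The two expressions agree at $t_i=0$. One should think of $u_i$ and $v_i$ as the scales of the mean and the variance of $n_i/N$. For nonnegative integers $k=(k_2,\dots,k_D)$ with $|k|\le M$, write $k_i=2l_i+b_i$ with $b_i\in\{0,1\}$, and define
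\begin{equation}
w_k=\prod_{i=2}^Du_i^{\,b_i}\,v_i^{\,l_i}.
\end{equation}

\begin{theorem}\label{thm:uniform}
Fix the level energies, $M\ge1$ and $\lambda_{\min}>0$. There is a constant $C$ with the following property. For all $\lambda\in[\lambda_{\min},\infty]$ and all $N$ and $c$ with $N\ge2M+|c|$, the eigenvalues of $\rho_M(\psi_c)$ can be labelled by $k$ so that
\[
C^{-1}w_k\le\varrho_k\le C\,w_k .
\]
\end{theorem}

\begin{theorem}\label{thm:const}
Fix $\lambda$ in phase $K$, and fix $M$ and $c_2,\dots,c_D$. Let $j_1\le j_2\le\cdots$ list the values of
\[
j(k)=\sum_{2\le i\le K}\lfloor k_i/2\rfloor+\sum_{i>K}k_i,\qquad |k|\le M,
\]
with multiplicity. As $N\to\infty$, the $r$-th largest eigenvalue of $\rho_M(\psi_c)$ satisfies $N^{j_r}\varrho_r\to\gamma_r$, with $\gamma_r>0$ given by \eqref{gamma} below. Moreover, $\rho_M$ converges to the parity-diagonal part of the projector on $(\sqrt{p_1},\dots,\sqrt{p_D})^{\otimes M}$.
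\end{theorem}

The last limit is the cat state RDM of \cite{GMC,GSMC}, as expected from \cite{LNR}. The new information concerns the eigenvalues that vanish in this limit. For two qutrits, the six eigenvalues have the following orders.
\begin{center}
\begin{tabular}{l|cccccc}
 &$\varrho_1$&$\varrho_2$&$\varrho_3$&$\varrho_4$&$\varrho_5$&$\varrho_6$\\\hline
phase 1&$1$&$N^{-1}$&$N^{-1}$&$N^{-2}$&$N^{-2}$&$N^{-2}$\\
$\lambda=\lambda_1$&$1$&$N^{-2/3}$&$N^{-1}$&$N^{-4/3}$&$N^{-5/3}$&$N^{-2}$\\
phase 2&$1$&$1$&$N^{-1}$&$N^{-1}$&$N^{-1}$&$N^{-2}$\\
$\lambda=\lambda_2$&$1$&$1$&$N^{-2/3}$&$N^{-2/3}$&$N^{-1}$&$N^{-4/3}$\\
phase 3&$1$&$1$&$1$&$1$&$N^{-1}$&$N^{-1}$
\end{tabular}
\end{center}
The rest of this section proves both theorems. We write $\psi=\psi_c$, and $\asymp$ denotes equality up to positive constant factors.

\subsection{Adapted basis and fluctuation scales}

Let $z_i^2=p_i/p_1\le1$ and
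\[
f_k(x)=x_1^{M-|k|}\prod_{i\ge2}x_i^{b_i}\,(x_i^2-z_i^2x_1^2)^{l_i}.
\]
These polynomials are related to the monomials by a unitriangular matrix with bounded entries. The map $A$ defined by $f_v=\sum_k(Av)_kf_k$ is therefore uniformly bounded, and so is its inverse. By \eqref{rdm} and the min-max principle, Theorem~\ref{thm:uniform} follows if the Gram matrix of the vectors $(N^Mw_k)^{-1/2}f_k(a)\psi$ and its inverse are uniformly bounded.

For bounded $N$ this holds by Theorem~\ref{thm:rank} and continuity in $1/\lambda\in[0,1/\lambda_{\min}]$. It thus suffices to show that every sequence of parameters with $N\to\infty$ has a subsequence along which both bounds hold. We may assume that $c$ is fixed and that $1/\lambda$ converges, so that $t_i\to t_i^*$. From now on constants may depend on the sequence.

Call a level \emph{active} if $t_i^*>0$, \emph{soft} if $t_i^*=0$, and \emph{gapped} if $t_i^*<0$. The active levels are $1,\dots,K$. There is at most one soft level, $s=K+1$. If there is none, everything that refers to $s$ is omitted. Set
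\[
(m_i,\sigma_i)=(N,\sqrt N)\ \text{(active)},\qquad(Nu_s,N\sqrt{v_s})\ \text{(soft)},\qquad(1,1)\ \text{(gapped)}.
\]
Up to factors bounded above and below, the vectors to be studied are
\begin{equation}
\phi_k=\Big(\frac{a_1}{\sqrt N}\Big)^{M-|k|}\prod_{i\ge2}\Big(\frac{a_i}{\sqrt{m_i}}\Big)^{b_i}\Big(\frac{R_i}{\sigma_i}\Big)^{l_i}\psi,\qquad R_i=a_i^2-z_i^2a_1^2 .
\end{equation}
We call their Gram matrix $G$.

Let $\nu_i=(N-1)t_i$, $\nu_i^+=(N-1)p_i$ and $X_i=(n_i-\nu_i^+)/\sigma_i$. The soft level has its own energy scale $\cE=N\sqrt{\theta_s}$. For large $N$, \eqref{uv} gives
\begin{gather}
1\le\sigma_i\le m_i\le\sigma_i^2\le N,\qquad m_i\asymp\nu_i^++\sigma_i,\label{scales}\\
\sigma_s\to\infty,\qquad \max(\sigma_s^2,N^{2/3})\le\cE=Nm_s/\sigma_s^2=o(N).\label{softscales}
\end{gather}

Put $L_{ij}=\ic(S_{ij}-S_{ji})$. Since $L_{ij}^2=2n_in_j+n_i+n_j-S_{ij}^2-S_{ji}^2$, the operator $\cK$ differs by a constant from
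\begin{equation}
\cH=\sum_{i<j}L_{ij}^2+\sum_iV_i,\qquad V_i=\begin{cases}(n_i-\nu_i)^2,&\nu_i\ge0,\\ n_i^2+2|\nu_i|n_i,&\nu_i<0.\end{cases}
\end{equation}
All terms are nonnegative. Let $E$ be the eigenvalue of $\cH$ on $\psi$. For the soft level,
\begin{equation}
\cE\,(C^{-1}|X_s|-C)\le V_s\le C\cE\,(1+X_s^2).\label{Vs}
\end{equation}
Indeed $V_s=\cE X_s^2$ if $t_s\ge0$. If $t_s<0$, then $X_s\ge0$ and $V_s/\cE=N^{-1}\theta_s^{-3/2}X_s^2+2(1-N^{-1})(|t_s|/\theta_s)X_s$. These two coefficients are bounded, and their sum is bounded below.

We shall often use
\begin{equation}
-\ic(L_{ij}\phi)(n)=\sqrt{n_i(n_j+1)}\,\phi(n-e_i+e_j)-\sqrt{n_j(n_i+1)}\,\phi(n+e_i-e_j).\label{L}
\end{equation}
Let $\Delta_{ij}\phi(n)=\phi(n-e_i+e_j)-\phi(n+e_i-e_j)$. Where $n_i\asymp N$ and $n_j\asymp m_j$, this reads
\begin{equation}
\frac{-\ic(L_{ij}\phi)(n)}{\sqrt{n_i(n_j+1)}}=\Delta_{ij}\phi(n)+O(m_j^{-1})\,\phi(n+e_i-e_j).\label{diff}
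\end{equation}

\subsection{Continuum limit}

Pass to a subsequence with $\nu_s^+/m_s\to\alpha$ and $\sigma_s/m_s\to\beta$. By \eqref{scales}, $U=\{\xi:\alpha+\beta\xi>0\}$ is $\mathbb R$ or a half-line.

Consider a vector of definite parities with a given number $N+O(1)$ of atoms. After eliminating $n_1$, we identify it isometrically with a step function of the variables $\xi_i=X_i$, for $i=2,\dots,K,s$, and of the gapped occupation numbers. The steps have width $2/\sigma_i$. A \emph{test function} is smooth, has compact support in $\mathbb R^{K-1}\times U$, and has finite support in the gapped variables. It defines a vector by sampling.

Put $\xi_1=-\sum_{i=2}^K\xi_i$ and $\partial_1=0$. In limit formulas, $p_i$ and $t_i$ stand for their limits. On test functions, Taylor's formula and \eqref{L} give
\[
\frac{S_{ij}-S_{ji}}{\sqrt N}\to\begin{cases}-2\sqrt{p_ip_j}\,(\partial_i-\partial_j),&i,j\text{ active},\\ \sqrt{p_i}\,(a_j-a_j^\dag),&i\text{ active, }j\text{ gapped}.\end{cases}
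\]
For all other pairs the limit is zero, by \eqref{softscales}. Therefore $\cH/N\to\mathfrak h$ on test functions, where
\begin{equation}
\mathfrak h=-4\,\partial^T\Sigma\,\partial+\xi^TJ\xi+\sum_{j\ \mathrm{gapped}}\big[2|t_j|\,a_j^\dag a_j-(a_j-a_j^\dag)^2\big].\label{h}
\end{equation}
Here $\Sigma_{ij}=p_i\delta_{ij}-p_ip_j$ and $J_{ij}=\delta_{ij}+1$ have indices $2,\dots,K$. The variable $\xi_s$ does not appear in $\mathfrak h$. Using a test function as a trial state, we get
\begin{equation}
0\le E\le CN.\label{E}
\end{equation}

On a test function $\eta$, for $i\ge2$ active or soft, $R_i\eta=(n_i-z_i^2n_1)\eta+2(n_i/\sigma_i)\partial_i\eta+O(1)$. Also $n_i-z_i^2n_1=\sigma_iX_i-z_i^2\sigma_1X_1$ and $(\Sigma^{-1})_{ij}=\delta_{ij}/p_i+1/p_1$. Hence, for active $i$ and for $s$,
\begin{equation}
\frac{a_i}{\sqrt N}\to\sqrt{p_i},\quad\frac{R_i}{\sigma_i}\to B_i=p_i\big(2\partial_i+(\Sigma^{-1}\xi)_i\big),\quad\frac{a_s}{\sqrt{m_s}}\to\sqrt{\alpha+\beta\xi_s},\quad\frac{R_s}{\sigma_s}\to\xi_s.\label{ops}
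\end{equation}
The last limit uses $m_s/\sigma_s^2\to0$ and $z_s^2\sigma_1/\sigma_s\le C\sigma_s/\sqrt N\to0$. For gapped levels $R_j=a_j^2$.

The adjoints converge on test functions in the same way. By duality, these limits can be applied in the sense of distributions to any weakly convergent sequence of vectors.

\subsection{The soft level}

The bound \eqref{E} is too coarse for the soft level, because $\cE\ll N$. The next lemma compares energies with precision $\cE$ without computing them.

\begin{lemma}\label{lem:soft}
In the sector $c$,
\[
\cH-E\ \ge\ \sum_{j\ne s}L_{js}^2+\tfrac12V_s-C\cE .
\]
In particular $\|L_{1s}\psi\|^2\le C\cE$.
\end{lemma}

\begin{proof}
The operator $\cH'=\cH-\sum_{j\neq s}L_{js}^2-V_s$ conserves $n_s$. Let $e(q)$ be its lowest eigenvalue for $n_s=q$, with normalized eigenvector $\chi$ on the other levels. We must show that $E\le e(q)+\frac12V_s(q)+C\cE$. By \eqref{E} we may assume that $e(q)\le CN$ and that $d=q-\nu_s^+$ is $O(\sqrt N)$. We build a trial state from $\chi$ in three steps.

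\emph{Cutoff.} Multiply $\chi$ by a cutoff $\zeta$ with Lipschitz constant $O(1/N)$. We take $\zeta=1$ where $|n_j-\nu_j|\le\nu_j/4$ for all active $j$, and $\zeta=0$ unless $|n_j-\nu_j|\le\nu_j/2$ for all active $j$. By Chebyshev's inequality this removes a weight $O(1/N)$. The matrix elements of $\cH'$ are $O(N^2)$, so
\[
\la\zeta\chi|(\cH'-e(q))\zeta\chi\ra=\tfrac12\la\chi|[\zeta,[\cH',\zeta]]\chi\ra=O(1).
\]
The normalized result, still called $\chi$, has energy at most $e(q)+C\le CN$. Therefore $\|L_{ij}\chi\|^2\le CN$ for $i,j\ne s$, $\la X_j^2\ra_\chi\le C$ for active $j$, and $\la n_j\ra_\chi\le C$ for gapped $j$.

\emph{Translation.} Let $q'\equiv c_s\pmod 2$ with $d'=q'-\nu_s^+\in[\sigma_s,2\sigma_s]$. Choose a vector $y$ of even integers, supported on the active levels, with sum $d-d'$ and $|y_j-(d-d')/K|\le2$. Then $|y|\le C\sqrt N$, and $\chi_{q'}(n)=\chi(n-y)$ has $N-q'$ atoms.

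The translation multiplies the two coefficients in \eqref{L} by factors $1+O(N^{-1/2})$, which differ from each other by $O(N^{-3/2})$. Hence
\[
\|L_{ij}\chi_{q'}\|\le(1+CN^{-1/2})\|L_{ij}\chi\|+CN^{-1/2}\qquad(i,j\neq s),
\]
and these terms of the energy increase by at most $C\sqrt N$. Since $\sum_{j\le K}\la n_j-\nu_j\ra_\chi=-d+O(1)$, the potential terms change by
\[
\sum_{j\le K}\big(2y_j\la n_j-\nu_j\ra_\chi+y_j^2\big)=\frac{d'^2-d^2}{K}+O(\sqrt N).
\]
By \eqref{softscales}, $\la\cH'\ra_{\chi_{q'}}\le e(q)+C\cE$.

\emph{Superposition.} Let $\phi$ be the normalization of $\sum_{q'}\eta(d'/\sigma_s)\,\chi_{q'}\otimes|q'\ra$, with $\eta\ne0$ a fixed smooth function supported in $(1,2)$. By \eqref{Vs}, $\la\cH'+V_s\ra_\phi\le e(q)+C\cE$. For gapped $j$,
\[
\|L_{js}\phi\|^2\le C\la(n_j+1)(n_s+1)\ra_\phi\le Cm_s\le C\cE .
\]
For active $j$, the difference $\Delta_{js}\phi$ has two contributions. The variation of $\eta$ gives $O(1/\sigma_s)$. The other compares translates of $\chi$ by a bounded even vector of zero sum on the active levels. By \eqref{diff} applied to $\chi$, it is $O(N^{-1/2})$. Thus $\|\Delta_{js}\phi\|\le C/\sigma_s$, and \eqref{diff} gives $\|L_{js}\phi\|^2\le CNm_s/\sigma_s^2=C\cE$. Altogether $E\le\la\cH\ra_\phi\le e(q)+C\cE$.
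\end{proof}

\subsection{Upper bounds}

Let $Y_{ij}=L_{ij}/\sqrt N$ and $Z_{ij}=S_{ij}/\sqrt{m_im_j}$, where $i=j$ is allowed in $Z_{ij}$.

\begin{lemma}\label{lem:words}
For every fixed product $W$ of the operators $X_i,Y_{ij},Z_{ij}$, the norm $\|W\psi\|$ is bounded as $N\to\infty$.
\end{lemma}

\begin{proof}
\emph{Powers of one operator.} We use an estimate of Agmon type. Let $X$ be self-adjoint on the sector, with spectral projectors $P_x$. Suppose that $\cH$ couples each $x$ to boundedly many $x'$, all with $|x-x'|\le C$, and that for some scale $\kappa$
\[
\cH-E\ge\kappa(C^{-1}|X|-C),\qquad|x-x'|^2\,\|P_x\cH P_{x'}\|\le C\kappa(1+|x|).
\]
For $F=(1+X^2)^{r/2}$,
\[
\la F\psi|(\cH-E)F\psi\ra=-\tfrac12\sum_{x,x'}\big(F(x)-F(x')\big)^2\la\psi|P_x\cH P_{x'}|\psi\ra\le C_r\kappa\la F^2\ra .
\]
Thus $\la|X|F^2\ra\le C_r'\la F^2\ra$, and H\"older's inequality bounds every moment of $X$.

The hypotheses hold for active and gapped $X_i$ with $\kappa=N$, by \eqref{E} and $\cH\ge V_i$. They hold for $X_s$ with $\kappa=\cE$, by Lemma~\ref{lem:soft} and \eqref{Vs}. In all these cases the block of $\cH$ between $n_i$ and $n_i+2$ has norm at most $CN(n_i+2)$.

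They also hold for $X=\ell/\sqrt N$ with $\kappa=N$, where $\sum_{i<j}L_{ij}^2=\ell(\ell+D-2)$ is the $\mathrm O(D)$ Casimir and $\ell$ is the degree of the spherical harmonic. Indeed $\cH\ge\ell^2$, and each $a_i$ or $a_i^\dag$ changes $\ell$ by one. So $\sum_iV_i$, whose norm is $O(N^2)$, changes $\ell$ by at most four. Since $L_{ij}$ commutes with the Casimir and $L_{ij}^2$ is bounded by it, all moments of $Y_{ij}$ are bounded.

Finally, a product of $l$ factors $Z_{ij}$ or $Z_{ji}$ is a weighted shift with weight at most $[(n_i+l)(n_j+l)/(m_im_j)]^{l/2}$. As $n_i/m_i\le C(1+|X_i|)$, the real and imaginary parts of $Z_{ij}$ have bounded moments too.

\emph{Mixed products.} We prove a uniform version of a known fact on smooth vectors of Lie algebra representations \cite{Goodman}. Call $T_1,T_2,\dots$ the self-adjoint operators $X_i$, $Y_{ij}$, $\mathrm{Re}\,Z_{ij}$, $\mathrm{Im}\,Z_{ij}$. Their commutators are linear combinations of the $T$'s. Up to numerical factors, the coefficients are
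\[
\frac1{\sqrt N},\qquad\frac1{m_i},\qquad\frac1{\sigma_i},\qquad\sqrt{\frac{m_i}{Nm_j}},\qquad\sqrt{\frac{m_im_j}{N\sigma_i^2}}
\]
for $[Y,Y]$, $[Z,Z]$, $[X,Z]$, $[Y,Z]$ and $[X,Y]$, respectively. All are bounded by \eqref{scales}.

Let $\cA_l$ be the maximum of $\|W\psi\|$ over products of at most $l$ of the $T$'s. Let $T^\omega=T_1^{\omega_1}T_2^{\omega_2}\cdots$ with $|\omega|=l$. Suppose that $\omega_i,\omega_j\ge1$ for some $i\ne j$, and put $e=e_i-e_j$. Reordering factors gives
\[
\|T^\omega\psi\|^2=\la T^{\omega+e}\psi|T^{\omega-e}\psi\ra+O(\cA_l\cA_{l-1})\le\tfrac12\|T^{\omega+e}\psi\|^2+\tfrac12\|T^{\omega-e}\psi\|^2+C_1\cA_l\cA_{l-1}.
\]
Hence $\|T^\omega\psi\|^2+C_1\cA_l\cA_{l-1}\sum_i\omega_i^2$ can be maximal only when $T^\omega$ is a power of a single operator. The first step and one more reordering give $\cA_l^2\le C(1+\cA_l\cA_{l-1})$. The lemma follows by induction on $l$.
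\end{proof}

We now bound $\phi_k$. Commuting powers of $a_1^\dag$ to the right gives $N^{-M/2}a_1^{\dag M}\phi_k=W_k\psi$, where $W_k$ is a product of factors
\[
\frac{n_1-q}{N},\qquad Z_{1i},\qquad\frac{S_{1i}^2-z_i^2(n_1-q)(n_1-q-1)}{N\sigma_i}\qquad(0\le q<M).
\]
Since $S_{1i}^2=-\ic S_{1i}L_{1i}+n_1(n_i+1)$, the third factor equals
\[
-\ic\frac{\sqrt{m_i}}{\sigma_i}Z_{1i}Y_{1i}+Z_{11}\Big(X_i-\frac{z_i^2\sigma_1}{\sigma_i}X_1\Big)
\]
plus a combination of $Z_{11}$ and $1$. All coefficients are bounded, by \eqref{scales} and $z_i^2\le Cm_i/N$. Moreover $N/n_1\le C(1+X_1^2)$ for $n_1\ge1$. Lemma~\ref{lem:words} therefore gives
\begin{equation}
\|\phi_k\|\le C\|(1+X_1^2)^{M}W_k\psi\|\le C .\label{upper}
\end{equation}

\subsection{Lower bounds and proof of Theorem~\ref{thm:uniform}}

For the parities $c_j$ of the gapped levels, the oscillator Hamiltonian \eqref{h} has a simple lowest eigenvalue. Its normalized eigenvector is strictly positive:
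\begin{equation}
\Omega\propto e^{-\xi^T\Gamma\xi/4}\bigotimes_{j\ \mathrm{gapped}}(a_j^\dag)^{c_j}e^{\tau_ja_j^{\dag2}/2}|0\ra,\qquad\tau_j=1+|t_j|-\sqrt{|t_j|(2+|t_j|)}\in(0,1).
\end{equation}
Here $\Gamma$ is the positive definite solution of $\Gamma\Sigma\Gamma=J$. If $K\ge2$, then all $p_i<1$, so $J<\Sigma^{-1}$. It follows that $(\Sigma^{1/2}\Gamma\Sigma^{1/2})^2=\Sigma^{1/2}J\Sigma^{1/2}<1$, that is,
\begin{equation}
\Sigma^{-1}-\Gamma>0.\label{squeezed}
\end{equation}
Together with $\tau_j\neq0$, this says that every mode is squeezed.

\begin{lemma}\label{lem:limit}
Along a subsequence, $\psi$ restricted to $\xi_s\in U$ converges weakly to $\Psi=\Omega\otimes\varphi(\xi_s)$, with $0\ne\varphi\in L^2(U)$. If there is no soft level, $\psi\to\Omega$ in norm.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:words}, the weight of $\psi$ outside a large bounded set is uniformly small. We also need some weight away from the endpoint of $U$, which exists only if $\beta>0$. In that case $m_s\asymp\sigma_s$. The relation $[L_{1s},S_{1s}+S_{s1}]=2\ic(n_1-n_s)$ and Lemma~\ref{lem:soft} give
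\[
C^{-1}N^2\le\la n_1-n_s\ra^2\le C\cE N\la n_s+1\ra .
\]
Hence $\la n_s\ra\ge m_s/C$, while $\la n_s^2\ra\le Cm_s^2$. By the Paley-Zygmund inequality, the event $n_s\ge m_s/(2C)$ has probability bounded below. So in all cases some compact box with $\xi_s\in U$ carries a weight bounded below.

On any such box, \eqref{diff}, \eqref{E} and Lemma~\ref{lem:soft} bound the difference quotients $\sigma_i\Delta_{1i}\psi$ in $L^2$, for $i=2,\dots,K,s$. By the Kolmogorov-Riesz criterion, a subsequence converges locally in $L^2$. Its limit $\Psi$ is nonnegative and nonzero. Without a soft level the convergence is in norm.

We may assume that $E/N\to e_*$. Then $\mathfrak h\Psi=e_*\Psi$ in the sense of distributions. Test functions form a core for the oscillator Hamiltonian $\mathfrak h$. So for every smooth $\eta\ge0$ with compact support in $U$, the vector $\int\eta\Psi\,d\xi_s$ is zero or a nonnegative eigenvector. Such an eigenvector is not orthogonal to $\Omega$, so it is a multiple of $\Omega$. This proves the factorization.
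\end{proof}

By \eqref{ops}, $\phi_k$ converges in the sense of distributions to
\begin{equation}
\Psi_k=p_1^{(M-|k|)/2}\Big(\prod_{i=2}^Kp_i^{b_i/2}B_i^{l_i}\Big)\Big(\prod_{j\ \mathrm{gapped}}a_j^{k_j}\Big)\,\Omega\ \otimes\ (\alpha+\beta\xi_s)^{b_s/2}\,\xi_s^{l_s}\varphi .\label{Psik}
\end{equation}
For fixed $b$ these vectors are linearly independent, as we check in each tensor factor.
\begin{itemize}
\item The operator $\prod_iB_i^{l_i}$ multiplies the Gaussian by a polynomial with leading part $\prod_i[p_i((\Sigma^{-1}-\Gamma)\xi)_i]^{l_i}$. These polynomials are independent by \eqref{squeezed}.
\item Applying $a_j^{k_j}$ gives a polynomial in $a_j^\dag$ of exact degree $k_j+c_j$ acting on the squeezed vacuum, because $\tau_j\ne0$.
\item A nonzero polynomial in $\xi_s$ cannot annihilate a nonzero function in $L^2(U)$.
\end{itemize}

Suppose that the smallest eigenvalue of $G$ tended to zero along a further subsequence. Vectors $\phi_k$ with different $b$ have different parities and are orthogonal. So for some $b$ there would be convergent unit coefficient vectors $y$ with $\|\sum_{k\equiv b}y_k\phi_k\|\to0$. In the limit this is a linear relation among the $\Psi_k$, which is impossible. Hence $G^{-1}$ is bounded. Since $G$ is bounded by \eqref{upper}, Theorem~\ref{thm:uniform} is proved.\hfill$\square$

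\subsection{Leading constants and proof of Theorem~\ref{thm:const}}

For fixed noncritical $\lambda$ there is no soft level. Lemma~\ref{lem:words} bounds $X_iW_k\psi$ and $Y_{1i}W_k\psi$, so the sequence $W_k\psi$ is precompact in $L^2$, as in the proof of Lemma~\ref{lem:limit}. The step function $\phi_k$ is $W_k\psi$ times a function of $n_1$ that tends to $p_1^{-M/2}$ locally uniformly and is bounded by $C(1+X_1^2)^M$. Lemma~\ref{lem:words} controls the tails, so $\phi_k\to\Psi_k$ in norm. The limit does not depend on the subsequence. Therefore
\[
G\to G_\infty>0,\qquad(G_\infty)_{kk'}=\delta_{bb'}\la\Psi_k|\Psi_{k'}\ra,
\]
and the entries of $G_\infty$ are Gaussian moments.

With $\mathsf D=\mathrm{diag}(N^{-j(k)/2})$, Eq.~\eqref{rdm} becomes
\[
\rho_M=\frac{N^M(N-M)!}{N!}\,A^T\mathsf D\,G\,\mathsf D A .
\]
Graded matrices of this kind also occur in flat limits of kernel matrices \cite{BU}. The product $\varrho_1\cdots\varrho_r$ is the operator norm of the exterior power $\wedge^r\rho_M$. The matrix $N^{(j_1+\dots+j_r)/2}\wedge^r\mathsf D$ tends to the nonzero projector $Q_r$ on the basis $r$-vectors of minimal total exponent. Hence $N^{j_1+\dots+j_r}\varrho_1\cdots\varrho_r$ tends to
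\begin{equation}
\gamma_1\cdots\gamma_r=\big\|(\wedge^rG_\infty^{1/2})\,Q_r\,(\wedge^rA)\big\|^2>0 .\label{gamma}
\end{equation}

Finally, each parity class contains at most one $k$ with $j(k)=0$. For that $k$ we have $\Psi_k=f_k(\sqrt p)\,\Omega$, while $f_k(\sqrt p)=0$ whenever $j(k)>0$. Thus $\la v|\rho_M|v\ra\to f_v(\sqrt p)^2$ for every $v$ of definite parity, which is the stated limit.\hfill$\square$

\section{Rank, information diagrams and quantum phase transitions}
\label{sec:qpt}

\subsection{The rank as an order parameter}

Let $\mathcal R_\delta$ be the number of eigenvalues of the ground state RDM $\rho_M$ that exceed $\delta$, and put
\[
r_K=\sum_{l=0}^{M}\binom{K-1}{l}.
\]
This is the rank of the limiting cat state RDM in phase $K$. It increases strictly with $K$.

\begin{corollary}\label{cor}
Let $\delta=\delta_N>0$.

(a) $\mathcal R_\delta\to r_K$ for every $K$ and every $\lambda$ in phase $K$ if and only if $\delta\to0$ and $N\delta\to\infty$.

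(b) For such thresholds and large $N$, $\mathcal R_\delta$ passes from $r_K$ to $r_{K+1}$ across a fixed small neighbourhood of $\lambda_K$. Every coupling $\lambda_*$ in it at which $\mathcal R_\delta$ jumps satisfies
\[
\begin{array}{ll}
\lambda_*-\lambda_K\asymp\delta&\text{if }\delta\gg N^{-2/3},\\[2pt]
|\lambda_*-\lambda_K|=O(N^{-2/3})\quad&\text{if }\delta\asymp N^{-2/3},\\[2pt]
\lambda_K-\lambda_*\asymp(N\delta)^{-2}&\text{if }\delta\ll N^{-2/3}.
\end{array}
\]
\end{corollary}

\begin{proof}
Near $\lambda_K$ we have $u_i\asymp1$ for $i\le K$ and $u_i\asymp1/N$ for $i>K+1$. Also $v_i=O(1/N)$ for all $i$, and $1/(CN)\le u_{K+1}\le C$. Counting the weights $w_k$ gives, uniformly in this neighbourhood,
\[
\varrho_r\asymp1\ \ (r\le r_K),\qquad\varrho_r\asymp u_{K+1}\ \ (r_K<r\le r_{K+1}),\qquad\varrho_r=O(1/N)\ \ (r>r_{K+1}).
\]
Jumps therefore occur only where $u_{K+1}\asymp\delta$. Since $t_{K+1}/(\lambda-\lambda_K)\asymp1$, Eq.~\eqref{uv} gives (b).

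Sufficiency in (a) follows from Theorem~\ref{thm:const}. For necessity, use $\varrho_2\asymp u_2$ near $\lambda_1$. If $N\delta$ is bounded along a subsequence, then for fixed $\lambda<\lambda_1$ close enough to $\lambda_1$ we eventually have $\varrho_2>\delta$ along it, although $r_1=1$. If $\delta$ is bounded below along a subsequence, then for fixed $\lambda>\lambda_1$ close enough we eventually have $\varrho_2<\delta$ along it, although $r_2=2$.
\end{proof}

For $D=3$ the values $r_K$ are $1,2,3$ when $M=1$ and $1,2,4$ when $M=2$, as proposed in \cite{GMC}. The eigenvalues that the threshold removes are, however, a property of the exact state. Thresholds much larger than $N^{-2/3}$ place the transition too late, and thresholds much smaller place it too early. In both cases the error is much larger than $N^{-2/3}$.

\subsection{The stationary curve in the information diagram}

By Theorem~\ref{thm:const}, at every noncritical coupling the linear and von Neumann entropies of the exact RDMs converge to their values on the variational stationary curve. This proves the convergence seen numerically in \cite{GMC}.

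That paper also observed that the curve appears to run along the lower boundary of the region filled by the two-qutrit RDMs of cat states with $N\to\infty$, and conjectured a variational reason for it. In phases 1 and 2 the limiting rank is at most two, so the curve does lie on the boundary \cite{HT}. In phase 3 the coincidence is only approximate.

\begin{proposition}
For energies $(-\epsilon,0,\epsilon)$, the stationary curve lies in the interior of that region for all but finitely many $\lambda\in(3\epsilon/2,\infty)$, and for every finite $\lambda\ge3\epsilon$.
\end{proposition}

\begin{proof}
Put $x=\sum_ip_i^2$ and $y=4p_1p_2p_3$. These are local coordinates on the simplex where the $p_i$ are distinct. The nonzero eigenvalues of the cat state RDM are $x,2p_1p_2,2p_1p_3,2p_2p_3$. Their elementary symmetric polynomials are
\[
s_1=1,\qquad s_2=x(1-x)+y,\qquad s_3=xy+y^2/2,\qquad s_4=xy^2/2 .
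\]
The linear entropy is proportional to $s_2$, so its level curves have $dy/dx=2x-1$.

Let $\pi(u)=u^4+u^3+s_2u^2+s_3u+s_4$. The unnormalized von Neumann entropy is $\mathcal S=\int_0^\infty\ln[\pi(u)/(u^4+u^3)]\,du$, as one checks by integrating factor by factor (see \cite{JM}). In phase 3, $p=(\frac13+\zeta,\frac13,\frac13-\zeta)$ with $\zeta=\epsilon/(2\lambda)\in(0,\frac13)$. Along the level curve through this point,
\[
27\,\frac{d\mathcal S}{dx}=x\,(36\zeta^2-1)\int_0^\infty\frac{u\,du}{\pi(u)}+y\,(216\zeta^4-1)\int_0^\infty\frac{du}{\pi(u)} .
\]
This is analytic in $\zeta$, negative for $\zeta\le1/6$ and positive for $\zeta\ge216^{-1/4}$. It therefore has finitely many zeros. Away from them, the map from $p$ to the two entropies is a local diffeomorphism, so the image point is interior.
\end{proof}

\section{Conclusions}
\label{sec:concl}

We have shown that the exact ground state of the $D$-level LMG model has maximal Schmidt rank at every positive coupling. Its QPTs appear instead as changes in the orders of magnitude of the RDM eigenvalues, and one product formula describes these in all phases and critical windows. With a threshold between $1/N$ and $1$, the rank becomes a rigorous order parameter for all $D$ and $M$. The choice $\delta\asymp N^{-2/3}$ locates every transition to within $O(N^{-2/3})$.

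Some questions remain open. The constant in Theorem~\ref{thm:uniform} comes from a compactness argument and is not explicit, and we have not computed the scaling functions inside the critical windows. Theorems~\ref{thm:uniform} and \ref{thm:const} also keep $M$ fixed and the level energies distinct. It would be interesting to let $M$ grow with $N$, and to treat multicritical points where several levels become soft together.

\begin{thebibliography}{99}
\bibitem{HT} P. Harremo\"es and F. Tops\o e, IEEE Trans. Inf. Theory \textbf{47}, 2944 (2001).
\bibitem{GMC} J. Guerrero, A. Mayorgas and M. Calixto, \emph{Information diagrams in the study of entanglement in symmetric multi-quDit systems and applications to quantum phase transitions in Lipkin-Meshkov-Glick D-level atom models}, arXiv:2111.14455.
\bibitem{CMG} M. Calixto, A. Mayorgas and J. Guerrero, arXiv:2104.10581.
\bibitem{GSMC} J. Guerrero, A. Sojo, A. Mayorgas and M. Calixto, \emph{Schmidt decomposition of parity adapted coherent states for symmetric multi-quDits}, arXiv:2301.09193.
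\bibitem{MGC} A. Mayorgas, J. Guerrero and M. Calixto, arXiv:2302.06254.
\bibitem{PCR} F. Petrovich, N. Canosa and R. Rossignoli, arXiv:2112.04052.
\bibitem{DV} S. Dusuel and J. Vidal, arXiv:cond-mat/0408624 and arXiv:cond-mat/0412127.
\bibitem{BDV} T. Barthel, S. Dusuel and J. Vidal, Phys. Rev. Lett. \textbf{97}, 220402 (2006).
\bibitem{LPP} G. Liberti, F. Piperno and F. Plastina, arXiv:0907.0838.
\bibitem{CFGRT} J. A. Carrasco, F. Finkel, A. Gonz\'alez-L\'opez, M. A. Rodr\'iguez and P. Tempesta, arXiv:1511.09346.
\bibitem{LNR} M. Lewin, P. T. Nam and N. Rougerie, Adv. Math. \textbf{254}, 570 (2014).
\bibitem{NS} P. T. Nam and R. Seiringer, arXiv:1402.1153.
\bibitem{BPS} L. Bo{\ss}mann, S. Petrat and R. Seiringer, arXiv:2006.09825.
\bibitem{Lieb} E. H. Lieb, Phys. Rev. Lett. \textbf{62}, 1201 (1989).
\bibitem{WZ} Z.-C. Wei and C. Zhao, \emph{Lieb's theorem for Bose Hubbard models}, arXiv:2506.10319.
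\bibitem{PW} M. H. Protter and H. F. Weinberger, \emph{Maximum Principles in Differential Equations} (Springer, 1984), Chap.~3.
\bibitem{Goodman} R. Goodman, Trans. Amer. Math. Soc. \textbf{143}, 55 (1969).
\bibitem{BU} S. Barthelm\'e and K. Usevich, arXiv:1910.14067.
\bibitem{JM} R. Jozsa and G. Mitchison, arXiv:1404.7694.
\end{thebibliography}

\end{document}
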